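\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{proto}{Proto-theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}
\title[Dimension drop for subelliptic harmonic measure]{A uniform dimension drop for harmonic measure on groups of Heisenberg type}
\author{Claude}
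\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that harmonic measure for the sub-Laplacian, in an arbitrary open subset of a Carnot group of homogeneous dimension $Q$, is carried by a set of Hausdorff dimension at most $Q-\beta$, where $\beta>0$ depends only on the group. For groups of Heisenberg type, one absolute constant $\beta$ works in all dimensions. This extends both Bourgain's theorem and its recent dimension-free form to the subelliptic setting.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

One can find out how singular a measure is by letting it diffuse and integrating by parts. Let $G$ be a Carnot group of homogeneous dimension $Q$, with horizontal gradient $\nabla=(X_1,\dots,X_d)$ and sub-Laplacian $\Delta=\sum X_i^2$. If $\mu$ is a compactly supported probability measure and $m=e^{t\Delta}\mu$, then de Bruijn's identity reads
\[
-\frac{d}{dt}\int_G m\log m\,dx=\int_G\frac{|\nabla m|^2}{m}\,dx .
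\]
When $\mu$ has dimension $Q-\beta$, the entropy on the left grows like $\frac\beta2\log\frac1t$ as $t\searrow0$. So an upper bound for the dimension of $\mu$ amounts to a lower bound for the Fisher information on the right, averaged over scales. (Compare \cite{GS}.)

We apply this principle to harmonic measure. Let $\beta(G)$ be the largest number such that, for every open set $\Omega\subset G$ and every pole in $\Omega$, harmonic measure is carried by a Borel set of Hausdorff dimension at most $Q-\beta(G)$. Dimension refers to the Carnot--Carath\'eodory distance. Since $\partial\Omega$ may have positive volume, it is not obvious that $\beta(G)>0$. The following examples describe what is known.

\begin{example}
Makarov \cite{Makarov} proves that harmonic measure of a simply connected plane domain has dimension one. Jones and Wolff \cite{JW} obtain the upper bound for all plane domains, so that $\beta(\R^2)=1$.
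\end{example}

\begin{example}
For $n\ge3$, Bourgain \cite{Bourgain} proves that $\beta(\R^n)>0$, and Wolff \cite{Wolff} that $\beta(\R^n)<1$. Albert, Badger, and Genschaw \cite{ABG} make Bourgain's argument effective and reach $\beta(\R^3)\geq10^{-5}$. Badger and Genschaw \cite{BG} adapt it to caloric measure. The constants produced by this method depend on the dimension.
\end{example}

\begin{example}\label{Euclid}
Two recent preprints \cite{P1,P2} remove that dependence, showing that $\inf_n\beta(\R^n)>0$. Regularization by the heat flow also appears in \cite{P1}.
\end{example}

\begin{example}
For sub-Laplacians, Hansen and Hueber \cite{HH} prove that harmonic measure is singular with respect to volume. We know of no published dimension bound that is valid for arbitrary open sets in a nonabelian Carnot group, even the first Heisenberg group. A bound independent of the dimension faces a further difficulty: the Bochner formula for $\Delta$ contains a commutator term of no fixed sign.
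\end{example}

\bigskip

Before giving the rigorous argument, we describe it formally. It suffices to treat the equilibrium measure $\mu$ of a compact set, whose potential $\Gamma\mu$ is at most $1$ and equals $1$ on $\mu$-almost all points. Put $u=1-\Gamma\mu$ and $U=e^{t\Delta}u$, so that $\partial_tU=\Delta U=m$, and consider the ratio
\[
\sigma=\frac{U}{tm}.
\]
Suppose that the dimension of $\mu$ is very close to $Q$. Then $m$ varies slowly over many scales, and $U\approx u+tm$. Because $u$ vanishes where $\mu$ lives, one expects nearly all the mass of $m$ to lie where $\sigma<2$. By the divergence theorem,
\[
\int_{\{\sigma<3\}}m\,dx=\int_{\{\sigma=3\}}\nabla U\cdot\nu .
\]
Thus a unit of flux crosses the layer $\{2\le\sigma\le4\}$, although this layer has almost no mass. That is possible only if the flux is \emph{steep}, meaning that it crosses at points where $|\nabla\log U|\gg t^{-1/2}$.

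\begin{proto}
If the steep part of the flux is small, with a bound governed by a constant $M$, then the dimension of $\mu$ is smaller than $Q$ by an amount that depends on $M$ and on nothing else.
\end{proto}

Theorem~\ref{Main} makes this precise. The level sets of $\sigma$ enter only through smooth cutoffs, as heatballs do in \cite{EKNT}, so their regularity plays no role. Heat kernel bounds supply a constant $M$ for each Carnot group. On groups of Heisenberg type, a weighted Hessian estimate absorbs the commutator term and supplies an absolute $M$. The outcome (Corollaries~\ref{Carnot} and \ref{Htype}) is that
\begin{gather*}
\beta(G)>0\quad\text{for every Carnot group }G,\\
\inf\{\beta(G):G\text{ is of Heisenberg type}\}>0 .
\end{gather*}
The second statement covers all Heisenberg groups and their quaternionic and octonionic analogues. Our definition also admits $G=\R^n$. That case is the theorem of Example~\ref{Euclid}, and we claim no novelty for it.

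\bigskip

Section~\ref{Argument} contains the proof of Theorem~\ref{Main}, and Section~\ref{Hessian} the Hessian estimate. We apply these to Carnot groups in Section~\ref{CarnotSection} and to groups of Heisenberg type in Section~\ref{HSection}. The Appendix (Section~\ref{Appendix}) collects the crude bounds for the heat flow that are used along the way.

\section{The rigorous argument}\label{Argument}

In view of \cite{JW}, and because the case $G=\R$ is trivial, we assume throughout that $Q\ge3$. Let $dx$ be Haar measure, $\rho$ the Carnot--Carath\'eodory distance, and $B(x,r)$ its open balls. We write $\dv V=\sum X_iV_i$. The heat kernel $p_t(x,y)$ of $\Delta$ is smooth, positive, and symmetric, and has total mass one. Given a measure $\mu$, set
\[
m_t=e^{t\Delta}\mu,\qquad \Gamma\mu=\int_0^\infty m_s\,ds .
\]

\begin{assumption}\label{Equilibrium}
The measure $\mu$ is finite, nonzero, and compactly supported. One has $\Gamma\mu\le1$ everywhere, with equality $\mu$-almost everywhere.
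\end{assumption}

Put $u=1-\Gamma\mu$ and
\begin{equation}\label{DefU}
U_t=e^{t\Delta}u=1-\int_t^\infty m_s\,ds=u+\int_0^tm_s\,ds .
\end{equation}
We omit the subscript when it equals $t$. For $t>0$, the functions $m$ and $U$ are smooth and positive, with $U\le1$ and $\partial_tU=\Delta U=m$. Define
\[
a=\nabla\log U,\qquad b=\nabla\log m,\qquad\sigma=\frac U{tm},
\]
and note that $\nabla\sigma=\sigma(a-b)$.

A \emph{weight} is a function $\phi=\eta^2$ with $\eta\in C_c^\infty(G)$ and $\int\phi\,d\mu=1$. Given a weight, we write $\av F=\int F\phi\,dx$. Then $\av{m_t}\to1$ as $t\searrow0$.

We always take $0<t\le1$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\searrow0$, and their constants may depend on all the data other than $t$. In contrast, $C$ denotes an absolute constant and $C_G$ a constant depending only on $G$. By Lemmas~\ref{Pointwise} and \ref{Integral} in the Appendix, for each compact set $K$ one has
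\begin{gather}
tm\le C_G,\qquad\int_G\Big(\frac m\sigma+tm|a|^2+tm|b|^2\Big)dx=O(1),\label{Crude1}\\
\int_K\big(m|\log m|+m\log^2\sigma+U|a|^2\big)\,dx=O\big(\log^2\tfrac2t\big).\label{Crude2}
\end{gather}

Fix once and for all smooth nondecreasing functions $h,\psi:\R\to[0,1]$ such that
\[
h=0\text{ on }(-\infty,2],\quad h=1\text{ on }[4,\infty),\quad h'\le1,
\]
\[
\psi=0\text{ on }(-\infty,\tfrac12],\quad\psi=1\text{ on }[1,\infty).
\]
We abbreviate $h=h(\sigma)$. For $\Lambda\ge1$, put $\Psi=\psi(t|a|^2/\Lambda)$. The argument involves four functions of $t$:
\begin{align*}
\sI&=t\av{m|b|^2},&\sD&=t\av{m|a-b|^2},\\
\sP&=\av{m\one_{\{\sigma\ge2\}}},&\sR_\Lambda&=\av{\Psi\,\nabla U\cdot\nabla h}.
\end{align*}
The last of these is the steep flux. By (\ref{Crude1}), $\sI$ and $\sD$ are bounded.

\begin{assumption}\label{Steep}
There is $M\ge1$ such that for every weight and every $\Lambda\ge1$,
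\[
\sR_\Lambda\le M\Lambda^{-1/2}(1+\sI+\sD)+o(1).
\]
\end{assumption}

\begin{theorem}\label{Main}
Suppose that Assumptions~\ref{Equilibrium} and \ref{Steep} hold, and let $\delta=10^{-13}M^{-4}$. Then
\begin{equation}\label{LocalDim}
\liminf_{r\searrow0}\frac{\log\mu(B(x,r))}{\log r}\le Q-\delta\qquad\text{for $\mu$-almost every }x.
\end{equation}
Consequently, $\mu$ is carried by a Borel set of Hausdorff dimension at most $Q-\delta$.
\end{theorem}

The proof rests on two integrations by parts, neither of which requires Assumption~\ref{Steep}.

\begin{lemma}\label{Identities}
Suppose that Assumption~\ref{Equilibrium} holds, and fix a weight.
\begin{enumerate}
\item If $g$ is smooth on $(0,\infty)$, then
\begin{equation}\label{FluxDensity}
\nabla U\cdot\nabla g(\sigma)=tm\,\sigma^2g'(\sigma)\,a\cdot(a-b).
\end{equation}
If in addition $\sigma g(\sigma)$ is bounded, then
\begin{equation}\label{Flux}
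\av{mg(\sigma)}=-\av{\nabla U\cdot\nabla g(\sigma)}+o(1).
\end{equation}
\item If $F\in C^{1,1}_{\mathrm{loc}}(0,\infty)$ and $|F-\sigma F'|\le2+|\log\sigma|$, then
\begin{equation}\label{Evolution}
t\frac d{dt}\av{mF(\sigma)}=\av{m(1-\sigma)F'}+t\av{m\sigma^2F''\,b\cdot(a-b)}+o(1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Formula (\ref{FluxDensity}) follows from $\nabla U=tm\sigma a$ and $\nabla\sigma=\sigma(a-b)$. Because $m=\Delta U$, the error in (\ref{Flux}) is $-\int g\,\nabla U\cdot\nabla\phi\,dx$. By (\ref{Crude1}) and Cauchy--Schwarz, its size is $O(1)\int tm|a|\,dx=O(\sqrt t)$.

For the second part, one computes $t\partial_t\sigma=1-\sigma-\sigma t\Delta m/m$. Hence
\[
t\partial_t(mF)=m(1-\sigma)F'+t(F-\sigma F')\Delta m .
\]
Integrate the last term by parts, using $\nabla(F-\sigma F')=-\sigma^2F''(a-b)$. This gives (\ref{Evolution}) with the error $-t\int m(F-\sigma F')\,b\cdot\nabla\phi\,dx$. By Cauchy--Schwarz, (\ref{Crude1}), and (\ref{Crude2}), the error is $O(\sqrt t\log\frac2t)$.
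\end{proof}

Taking $g=1/\sigma$ in the first part, we obtain
\begin{equation}\label{Reciprocal}
\av{m/\sigma}=t\av{m\,a\cdot(a-b)}+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Main}]
For a function $\mathsf F$ of $t$, define its upper mean over scales by
\[
\overline{\mathsf F}=\limsup_{\tau\searrow0}\frac1{\log(1/\tau)}\int_\tau^1\mathsf F(t)\,\frac{dt}t .
\]
This mean is subadditive and is unaffected by $o(1)$ terms. For nonnegative functions it satisfies the Cauchy--Schwarz inequality.

Suppose that (\ref{LocalDim}) fails. By inner regularity, there are a compact set $E$ with $\mu(E)>0$ and a constant $L$ such that
\[
u(x)=0\quad\text{and}\quad\mu(B(x,r))\le Lr^{Q-\delta}\qquad(x\in E,\ r>0).
\]
Choose $\eta$ to be a constant multiple of a smooth cutoff that equals $1$ on $E$ and is supported in a small neighborhood of $E$. This yields a weight with
\[
\int_{G\setminus E}\phi\,d\mu\le\delta .
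\]

We first estimate two entropies. Summing the Gaussian upper bound (\ref{Gauss}) over dyadic annuli shows that $m_t=O(t^{-\delta/2})$ uniformly on $E$. Since $u=0$ on $E$, formula (\ref{DefU}) then gives $U_t/t=O(t^{-\delta/2})$ uniformly on $E$. Let $v$ denote either $m_t$ or $U_t/t$. Then $e^{t\Delta}v$ is $m_{2t}$ or $U_{2t}/t$, so it is $O(t^{-\delta/2})$ on $E$. Both $v$ and $e^{t\Delta}v$ are $O(1/t)$ on all of $G$. The weight is Lipschitz, and $\int p_t(x,y)\rho(x,y)\,dy=O(\sqrt t)$. Therefore Jensen's inequality gives
\begin{align}
\av{m\log(1+v)}&=\iint p_t(x,y)\,\phi(y)\log(1+v(y))\,dy\,d\mu(x)\nonumber\\
&\le\int\phi\,\log(1+e^{t\Delta}v)\,d\mu+o(1)\label{Jensen}\\
&\le\Big(\frac\delta2+\delta\Big)\log\frac1t+O(1).\nonumber
\end{align}
Now $\log_+\sigma\le\log(1+U/t)+\log_+(1/m)$ and $m\log_+(1/m)\le1$. So the two choices of $v$ show that
\begin{equation}\label{Entropies}
\av{m\log m}\le\frac{3\delta}2\log\frac1t+O(1),\qquad
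\av{m\log_+\sigma}\le\frac{3\delta}2\log\frac1t+O(1).
\end{equation}

Next we bound the means of $\sI$, $\sD$, and $\sP$. Since $(\partial_t-\Delta)(m\log m)=-m|b|^2$, one has
\[
\sI=-t\frac d{dt}\av{m\log m}+t\int m\log m\,\Delta\phi\,dx .
\]
The last term is $o(1)$ by (\ref{Crude2}). Integrating in $t$ and using (\ref{Entropies}), we get
\begin{equation}\label{MeanI}
\overline\sI\le\frac{3\delta}2 .
\end{equation}

Take $F=\log\sigma$ in (\ref{Evolution}) and substitute (\ref{Reciprocal}). The result is
\[
t\frac d{dt}\av{m\log\sigma}=\sD-1+o(1).
\]
Because $-\av{m\log\sigma}\le\av{m/\sigma}=O(1)$, integration over $[\tau,1]$ gives
\begin{equation}\label{MeanD}
\overline\sD\le1 .
\end{equation}

Now let $F=0$ for $\sigma\le1$ and $F=\log\sigma+\sigma^{-1}-1$ for $\sigma\ge1$. This function satisfies the hypothesis of Lemma~\ref{Identities}(2), and
\[
0\le F\le\log_+\sigma,\qquad(\sigma-1)F'=(1-\sigma^{-1})_+^2,\qquad|\sigma^2F''|\le1 .
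\]
Thus (\ref{Evolution}) implies that
\[
\frac14\sP\le\av{m(1-\sigma^{-1})_+^2}\le-t\frac d{dt}\av{mF(\sigma)}+\sqrt{\sI\sD}+o(1).
\]
Integrating and using (\ref{Entropies})--(\ref{MeanD}), we find that
\begin{equation}\label{MeanP}
\overline\sP\le4\Big(\frac{3\delta}2+\sqrt{\frac{3\delta}2}\Big)\le11\sqrt\delta .
\end{equation}

Finally we compute the flux through the layer $\{2\le\sigma\le4\}$. Applying (\ref{Flux}) with $g=1-h$ yields
\[
1-\sP\le\av{m(1-h)}+o(1)=\av{(1-\Psi)\nabla U\cdot\nabla h}+\sR_\Lambda+o(1).
\]
By (\ref{FluxDensity}),
\begin{equation}\label{Layer}
|\nabla U\cdot\nabla h|\le16\,tm\,|a|\,|a-b|\,\one_{\{\sigma\ge2\}}.
\end{equation}
Since $t|a|^2\le\Lambda$ wherever $\Psi\ne1$, Cauchy--Schwarz gives
\[
1\le\sP+16\sqrt{\Lambda\sP\sD}+\sR_\Lambda+o(1).
\]
Choose $\Lambda=36M^2$. Then Assumption~\ref{Steep}, (\ref{MeanI}), and (\ref{MeanD}) imply $\overline{\sR_\Lambda}\le\frac12$. Estimate (\ref{MeanP}) gives $\overline\sP\le\Lambda\overline\sP\le396M^2\sqrt\delta<2\cdot10^{-4}$. Taking means, we arrive at
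\[
1\le2\cdot10^{-4}+16\sqrt{2\cdot10^{-4}}+\tfrac12<1 .
\]
This contradiction proves (\ref{LocalDim}).

For the last assertion, let $s>Q-\delta$. Each point of $\operatorname{supp}\mu$ at which (\ref{LocalDim}) holds is the center of arbitrarily small balls with $\mu(B(x,r))\ge r^s$. By the $5r$-covering lemma, the Borel set of these points has finite $s$-dimensional Hausdorff measure.
\end{proof}

\section{A local Hessian estimate}\label{Hessian}

In this section, $G$ has step at most two, so each $[X_i,X_j]$ is central. Write $f=\log U$ and $w=|a|^2$. Decompose the matrix $\nabla a=(X_ia_j)$ into its symmetric part $S$ and its skew part $A$. Then
\begin{equation}\label{Parts}
A_{ij}=\tfrac12[X_i,X_j]f,\qquad\operatorname{tr}S=\Delta f=\frac mU-w,\qquad|\nabla a|^2=|S|^2+|A|^2 ,
\end{equation}
where matrices carry the Hilbert--Schmidt norm. We begin by putting the subelliptic Bochner formula (see \cite{BaG}) into divergence form.

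\begin{lemma}\label{BochnerLemma}
The field $W=\frac12U\nabla w-4UAa$, where $(Aa)_i=\sum_jA_{ij}a_j$, satisfies $|W|\le5U|a||\nabla a|$ and
\begin{equation}\label{Bochner}
\dv W+\tfrac12\nabla U\cdot\nabla w=U\big(|S|^2-3|A|^2\big)-m\,a\cdot(a-b).
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from $|\nabla w|\le2|a||\nabla a|$. Since commutators are central, $[\Delta,X_j]f=2\sum_iX_i[X_i,X_j]f=4\sum_iX_iA_{ij}$. Hence by (\ref{Parts}),
\[
\tfrac12\Delta w=|\nabla a|^2+a\cdot\nabla\Big(\frac mU-w\Big)+4\sum_{i,j}a_jX_iA_{ij}.
\]
Multiply by $U$ and use $Ua\cdot\nabla(m/U)=-m\,a\cdot(a-b)$ to get
\[
\dv\big(\tfrac12U\nabla w\big)=U|\nabla a|^2-m\,a\cdot(a-b)-\tfrac12\nabla U\cdot\nabla w+4U\sum_{i,j}a_jX_iA_{ij}.
\]
Because $A$ is skew, $\dv(UAa)=U\sum_{i,j}a_jX_iA_{ij}+U|A|^2$. Subtracting four times this identity gives (\ref{Bochner}).
\end{proof}

The term $-3|A|^2$ is what has to be controlled. Following Kaplan \cite{Kaplan}, we say that $G$ is of \emph{Heisenberg type} if its Lie algebra is an orthogonal sum $\mathfrak v\oplus\mathfrak z$, with $\mathfrak z=[\mathfrak v,\mathfrak v]$ central, such that the maps $J_\lambda:\mathfrak v\to\mathfrak v$ defined by
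\[
J_\lambda X\cdot Y=\lambda\cdot[X,Y]\qquad(\lambda\in\mathfrak z)
\]
satisfy $J_\lambda^2=-|\lambda|^2\operatorname{id}$. We allow $\mathfrak z=0$. The fields $X_1,\dots,X_d$ are then an orthonormal basis of $\mathfrak v$. The next inequality is standard; compare \cite{DM} for Heisenberg groups.

\begin{lemma}\label{Spectral}
If $G$ is of Heisenberg type and $v\in C_c^\infty(G)$, then
\[
\sum_{i,j}\big\|[X_i,X_j]v\big\|_2^2\le\frac4d\,\|\Delta v\|_2^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\mathfrak z\ne0$. Take the Fourier transform in the central variables, and let $\hat v$ denote the transform at a frequency $\lambda\neq0$. The $X_i$ become skew-symmetric operators on $C_c^\infty(\mathfrak v)$, and $[X_i,X_j]$ becomes multiplication by $\sqrt{-1}\,\lambda\cdot[X_i,X_j]$. So the left-hand side contributes $d|\lambda|^2\|\hat v\|_2^2$.

Both sides are independent of the orthonormal basis. In a basis adapted to $J_\lambda$, one has $[X_{2j-1},X_{2j}]=\sqrt{-1}\,|\lambda|$ for $1\le j\le d/2$. Therefore
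\[
|\lambda|\,\|\hat v\|_2^2\le2\|X_{2j-1}\hat v\|_2\|X_{2j}\hat v\|_2\le\|X_{2j-1}\hat v\|_2^2+\|X_{2j}\hat v\|_2^2 .
\]
Summing over $j$ gives $\frac d2|\lambda|\,\|\hat v\|_2^2\le\|\Delta\hat v\|_2\|\hat v\|_2$. Hence $d|\lambda|^2\|\hat v\|_2^2\le\frac4d\|\Delta\hat v\|_2^2$, and we integrate in $\lambda$.
\end{proof}

\begin{theorem}\label{HessianEstimate}
Let $G$ be of Heisenberg type and let $\mu$ satisfy Assumption~\ref{Equilibrium}. There is an absolute constant $C$ such that for every weight,
\[
\sH:=t\av{U|\nabla a|^2}\le C(\sI+\sD)+o(1).
\]
\end{theorem}

\begin{proof}
Put
\[
\sS=t\av{U|S|^2},\qquad\sN=t\av{U|A|^2},\qquad\sT=t\av{m^2/U}=\av{m/\sigma}.
\]
Then $\sH=\sS+\sN$. By (\ref{Reciprocal}),
\begin{equation}\label{Tbound}
\sT\le\sD+\sqrt{\sI\sD}+o(1)=O(1).
\end{equation}
Since $|\nabla\phi|\le2|\eta||\nabla\eta|$, Cauchy--Schwarz and (\ref{Crude2}) give
\begin{equation}\label{CutoffError}
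t\int U|a||\nabla a||\nabla\phi|\,dx=o(1)\sqrt\sH .
\end{equation}

Adding $\frac12mw$ to both sides of (\ref{Bochner}), we obtain
\[
\dv\big(W+\tfrac12w\nabla U\big)=U\big(|S|^2-3|A|^2\big)-\tfrac12m\big(|a-b|^2-|b|^2\big).
\]
Integrate this against $t\phi$. By (\ref{Parts}), one has $w|\nabla U|\le m|a|+\sqrt d\,U|a||\nabla a|$. So the terms containing $\nabla\phi$ are controlled by (\ref{Crude1}) and (\ref{CutoffError}), and we get
\begin{equation}\label{SbyN}
\sS\le3\sN+\tfrac12\sD+o(1)\big(1+\sqrt\sH\big).
\end{equation}

For an inequality in the other direction, apply Lemma~\ref{Spectral} to $v=\eta\sqrt U$. Using (\ref{Parts}), one computes
\begin{align*}
[X_i,X_j]v&=\eta\sqrt U\,A_{ij}+\sqrt U\,[X_i,X_j]\eta,\\
\Delta v&=\tfrac14\eta\sqrt U\Big(\operatorname{tr}S+\frac mU\Big)+\sqrt U\,(a\cdot\nabla\eta+\Delta\eta).
\end{align*}
By (\ref{Crude2}), the terms containing derivatives of $\eta$ have $L^2$ norm $O(\log\frac2t)$. Since $|\operatorname{tr}S|\le\sqrt d\,|S|$, the dimension cancels:
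\[
\sqrt\sN\le\frac2{\sqrt d}\cdot\frac14\big(\sqrt{d\,\sS}+\sqrt\sT\big)+o(1)\le\tfrac12\sqrt\sS+\tfrac12\sqrt\sT+o(1).
\]
From $(x+y)^2\le\frac76x^2+7y^2$ and the boundedness of $\sT$, it follows that
\begin{equation}\label{NbyS}
\sN\le\tfrac7{24}\sS+\tfrac74\sT+o(1).
\end{equation}
Substituting (\ref{NbyS}) into (\ref{SbyN}) gives $\frac18\sS\le\frac{21}4\sT+\frac12\sD+o(1)(1+\sqrt\sH)$. With (\ref{Tbound}) and (\ref{NbyS}), this yields
\[
\sH\le C(\sI+\sD)+o(1)\big(1+\sqrt\sH\big).
\]
The quantity $\sH$ is finite for each $t$, and $\sI+\sD$ is bounded. Hence $\sH$ is bounded, and the result follows.
\end{proof}

\section{Dimension drop for Carnot groups}\label{CarnotSection}

\subsection{From harmonic measure to equilibrium measure}

Let $\xi_t$ be the diffusion generated by $\Delta$. For a closed set $K$, let $T_K=\inf\{t>0:\xi_t\in K\}$ and
\[
\pi_x^K(N)=\mathbb P_x(T_K<\infty,\ \xi_{T_K}\in N).
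\]
The harmonic measure of an open set $\Omega$ with pole $x_0\in\Omega$ is $\omega=\pi_{x_0}^{G\setminus\Omega}$. For bounded $\Omega$, this is the measure that represents Perron solutions of the Dirichlet problem.

We use three classical facts about the transient symmetric diffusion $\xi_t$ and a compact set $K$; see \cite[Chapter VI]{BlG}.
\begin{enumerate}
\item[(a)] There is a finite measure on $K$, its equilibrium measure, whose potential is $y\mapsto\mathbb P_y(T_K<\infty)$.
\item[(b)] If $\lambda$ is a finite measure and $\mu=\int\pi_x^K\,d\lambda(x)$, then $\Gamma\mu(y)=\int\Gamma\lambda\,d\pi_y^K$ (Hunt's switching identity).
\item[(c)] The set of $y\in K$ with $\mathbb P_y(T_K=0)<1$ is polar, that is, almost surely never visited at positive times.
\end{enumerate}

\begin{lemma}\label{Reduction}
Suppose that every measure satisfying Assumption~\ref{Equilibrium} is carried by a Borel set of Hausdorff dimension at most $s$. Then so is the harmonic measure of every open set.
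\end{lemma}

\begin{proof}
Identify $G$ with a Euclidean space by exponential coordinates. Countably many closed Euclidean balls $D$ that miss $x_0$ cover $\partial\Omega$, so it suffices to treat $\omega|_D$ for one such ball. Put $K=D\setminus\Omega$. A path that first leaves $\Omega$ at a point of $D$ meets $K$ there for the first time. Hence $\omega|_D\le\pi_{x_0}^K$.

Let $\lambda$ be the equilibrium measure of a closed ball $D'$ containing $D$ in its interior. Then $\Gamma\lambda=1$ in that interior, so $\lambda$ is nonzero and is carried by $\partial D'$. Define $\mu=\int\pi^K_x\,d\lambda(x)$. By (b), $\Gamma\mu(y)=\mathbb P_y(T_K<\infty)\le1$. By (c), equality holds on $K$ outside a polar set, and $\mu$ does not charge polar sets. So either $\mu=0$ or $\mu$ satisfies Assumption~\ref{Equilibrium}.

It remains to see that $\pi^K_{x_0}\ll\mu$. If $\mu(N)=0$, then the function $x\mapsto\pi_x^K(N)$ vanishes at some point of $\partial D'$. This function is nonnegative and harmonic in the connected open set $G\setminus D$. By the strong maximum principle \cite{Bony}, it vanishes at $x_0$.
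\end{proof}

\subsection{Steep flux in a fixed group}

\begin{corollary}\label{Carnot}
Let $G$ be a Carnot group of homogeneous dimension $Q$. There is $\beta>0$, depending only on $G$ and its sub-Laplacian, such that the harmonic measure of every open subset of $G$ is carried by a Borel set of Hausdorff dimension at most $Q-\beta$.
\end{corollary}

\begin{proof}
By Theorem~\ref{Main} and Lemma~\ref{Reduction}, it suffices to verify Assumption~\ref{Steep} with $M=C_G$. Lemma~\ref{Pointwise} shows that $t^2m|a|^4\le C_Gm_{4t}$ wherever $\sigma\ge2$. Moreover, $t|a|^2\ge\Lambda/2$ wherever $\Psi\ne0$. So (\ref{Layer}) and Cauchy--Schwarz give
\[
\sR_\Lambda\le16\sqrt\sD\,\Big(\frac2\Lambda\av{t^2m|a|^4\one_{\{\sigma\ge2\}}}\Big)^{1/2}\le C_G\Lambda^{-1/2}\sqrt{\sD\av{m_{4t}}}.
\]
Since $\av{m_{4t}}\to1$ and $\sqrt\sD\le1+\sD$, this is the required bound.
\end{proof}

\section{A uniform drop for groups of Heisenberg type}\label{HSection}

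In the last proof, the constant $M$ came from pointwise heat kernel bounds, which deteriorate with the dimension. We now replace them by Theorem~\ref{HessianEstimate}.

\begin{corollary}\label{Htype}
There is an absolute constant $\beta_0>0$ with the following property. If $G$ is any group of Heisenberg type, of homogeneous dimension $Q$, then the harmonic measure of every open subset of $G$ is carried by a Borel set of Hausdorff dimension at most $Q-\beta_0$.
\end{corollary}

\begin{proof}
We verify Assumption~\ref{Steep} with an absolute constant $M$. Integration by parts gives
\[
\sR_\Lambda=-\av{\Psi hm}-\av{h\,\nabla U\cdot\nabla\Psi}-\int\Psi h\,\nabla U\cdot\nabla\phi\,dx .
\]
The first term is nonpositive. Wherever $\Psi\neq0$, one has $|\nabla U|\le\sqrt{2t}\,U|a|^2$, so the third term is $o(1)$ by (\ref{Crude2}).

To treat the second term, put $\chi=h(\sigma)\,\psi'(tw/\Lambda)$, so that $h\nabla\Psi=\frac t\Lambda\chi\nabla w$. Substitute (\ref{Bochner}) for $\nabla U\cdot\nabla w$ and integrate $\dv W$ by parts. This gives
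\begin{align}
\av{h\,\nabla U\cdot\nabla\Psi}={}&\frac{2t}\Lambda\av{\chi U\big(|S|^2-3|A|^2\big)-\chi m\,a\cdot(a-b)+W\cdot\nabla\chi}\label{Key}\\
&+\frac{2t}\Lambda\int\chi W\cdot\nabla\phi\,dx .\nonumber
\end{align}
The last integral contributes $o(1)$, by (\ref{CutoffError}) and the boundedness of $\sH$. One has $|\chi|\le C$ and
\[
|\nabla\chi|\le C\,\one_{\{t|a|^2\le\Lambda\}}\Big(\frac t\Lambda|a||\nabla a|+|a-b|\,\one_{\{\sigma\le4\}}\Big).
\]
Recall that $|W|\le5U|a||\nabla a|$, and that $U\le4tm$ where $\sigma\le4$. It follows that
\[
|W\cdot\nabla\chi|\le CU|\nabla a|^2+C\sqrt\Lambda\,\sqrt U|\nabla a|\,\sqrt m\,|a-b| .
\]
Inserting this into (\ref{Key}) and applying Theorem~\ref{HessianEstimate}, we obtain
\[
\sR_\Lambda\le\frac C\Lambda(\sH+\sI+\sD)+\frac C{\sqrt\Lambda}\sqrt{\sH\sD}+o(1)\le\frac C{\sqrt\Lambda}(\sI+\sD)+o(1).
\]
Here $C$ is absolute. The conclusion follows from Theorem~\ref{Main} and Lemma~\ref{Reduction}.
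\end{proof}

\begin{remark}
Apart from the step being at most two, the Heisenberg-type condition was used only in Lemma~\ref{Spectral}. If that lemma holds with $4$ replaced by some $\gamma<16/3$, then the same proof bounds $\beta(G)$ from below in terms of $\gamma$ alone. We do not know whether $\beta(G)$ is bounded away from zero over all Carnot groups, or even over all groups of step two.
\end{remark}

\section{Appendix: simple bounds for the heat flow of a measure}\label{Appendix}

The estimates below hold in any Carnot group. In the proof of Corollary~\ref{Htype}, their constants affect only terms that vanish in the mean over scales.

\subsection{Bounds for the heat kernel}

For each $\varepsilon\in(0,1)$, there is $c=c(G,\varepsilon)>0$ such that for all $t>0$ and $x,y\in G$, with $\rho=\rho(x,y)$,
\begin{equation}\label{Gauss}
p_t\ge c\,t^{-Q/2}e^{-\frac{\rho^2}{(4-\varepsilon)t}},\qquad
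p_t+\sqrt t\,|\nabla_xp_t|\le c^{-1}t^{-Q/2}e^{-\frac{\rho^2}{(4+\varepsilon)t}}.
\end{equation}
See \cite{Var} for the lower bound and \cite[Theorem IV.4.2]{VSC} for the upper bounds. Taking $\varepsilon=1/10$ and comparing exponents, one finds that
\begin{align}
p_s&\le C_G\,p_r&&(2s\le r\le4s),\label{K1}\\
p_t^2&\le C_G\,p_s\,p_{2t}&&(\tfrac34t\le s\le t),\label{K2}\\
t^2|\nabla_xp_t|^4&\le C_G\,p_t^3\,p_{2t}.\label{K3}
\end{align}

\subsection{Bounds for $m$ and $U$}

\begin{lemma}\label{Pointwise}
Under Assumption~\ref{Equilibrium}, one has $tm+m/m_{4t}\le C_G$ and
\[
t^2m|a|^4\le C_G\Big(m+\frac{m_{4t}}\sigma\Big),\qquad
\frac m\sigma+tm|a|^2+tm|b|^2\le C_G\,m_{4t}.
\]
In particular, (\ref{Crude1}) holds.
\end{lemma}

\begin{proof}
By (\ref{K1}), one has $m_s\le C_Gm_{4t}$ for $t\le s\le2t$, and
\[
tm_t\le C_G\int_{2t}^{3t}m_s\,ds\le C_G\,\Gamma\mu\le C_G .
\]
By (\ref{K2}) and Cauchy--Schwarz, $m_t^2\le C_Gm_sm_{2t}$ for $\frac34t\le s\le t$. Integrating in $s$ and using (\ref{DefU}) gives $tm^2\le C_GUm_{2t}$. Hence $m/\sigma\le C_Gm_{4t}$.

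Apply (\ref{K3}) and H\"older's inequality to the nonnegative measures $\mu$ and $u\,dx$. This yields
\[
t^2|b|^4\le C_G\frac{m_{2t}}m,\qquad t^2|a|^4\le C_G\frac{U_{2t}}U .
\]
The first of these gives $tm|b|^2\le C_G\sqrt{m\,m_{2t}}\le C_Gm_{4t}$. Since $U_{2t}\le U+C_Gtm_{4t}$, the second gives the stated bound for $t^2m|a|^4$. Multiplying that bound by $m$, we get
\[
(tm|a|^2)^2\le C_G\Big(m^2+m_{4t}\frac m\sigma\Big)\le C_Gm_{4t}^2 .
\]
Finally, $\int m_{4t}\,dx=\mu(G)$.
\end{proof}

\begin{lemma}\label{Integral}
Under Assumption~\ref{Equilibrium}, estimate (\ref{Crude2}) holds for every compact set $K$.
\end{lemma}

\begin{proof}
The bound for $m|\log m|$ follows from $m\le C_G/t$ and $m\log_+(1/m)\le1$. Where $\sigma\le1$, one has $m\log^2\sigma\le4m/\sigma$, whose integral is bounded. Where $\sigma\ge1$, the inequality $U\le1$ gives $\log\sigma\le\log(1/t)+\log_+(1/m)$, and $m\log_+^2(1/m)\le1$. This proves the bound for $m\log^2\sigma$.

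Choose a nonnegative $\zeta\in C_c^\infty(G)$ that equals $1$ on $K$. Since $\Delta(U\log U-U)=m\log U+U|a|^2$, one has
\[
\int\zeta U|a|^2\,dx=\int(U\log U-U)\Delta\zeta\,dx-\int\zeta m\log U\,dx .
\]
The first integral on the right is bounded because $0<U\le1$. In the second, write $\log U=\log\sigma+\log t+\log m$ and apply the two bounds just proved on $\operatorname{supp}\zeta$.
\end{proof}

\end{document}
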